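\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\W}{\mathcal W}
\newcommand{\CD}{\mathrm{CD}}

\title[The sharp log-Sobolev inequality]{The sharp log-Sobolev inequality under a generalized curvature dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a symmetric subelliptic diffusion operator satisfying the inequality $\CD(\rho_1,\rho_2,\kappa,\infty)$ of Baudoin and Garofalo. When $\rho_1>0$, we prove that its invariant measure satisfies the log-Sobolev inequality, for the carr\'e du champ of $L$ alone, with constant $2(\kappa+\rho_2)/(\rho_1\rho_2)$. This removes the vertical term from a theorem of Baudoin and Bonnefont, and the constant is optimal for all values of the parameters. We also obtain a dimensional refinement and an HWI inequality without vertical term. On the other hand, the sharp Gaussian isoperimetric inequality and the dimension-free inequalities for the heat kernel measures are shown to fail.
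\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results and examples}

By the criterion of Bakry and \'Emery \cite{BE}, a symmetric diffusion operator such that $\Gamma_2\ge\rho\Gamma$ with $\rho>0$ satisfies the logarithmic Sobolev inequality of Gross \cite{G} with constant $2/\rho$. For sub-Laplacians, such a bound on $\Gamma_2$ is not available. Baudoin and Garofalo \cite{BG} found a substitute which involves an auxiliary vertical form $\Gamma^Z$, and Baudoin and Bonnefont \cite{BB} drew from it dimension-free inequalities for the invariant measure. In the log-Sobolev inequality that they obtain in positive curvature, the energy contains $\Gamma^Z$, a form which is not determined by the operator. We show here that this term can be erased at no cost in the constant, and we then examine how much of the rest of the Bakry-\'Emery theory carries over.

\

We work in the setting of \cite{BG,BB}. Thus $\M$ is a smooth connected manifold with a smooth measure $\mu$, and $L$ is a locally subelliptic diffusion operator with $L1=0$, symmetric and non-positive on $C_0^\infty(\M)\subset L^2(\mu)$. Its carr\'e du champ is $\Gamma(f,g)=\frac12(L(fg)-fLg-gLf)$. Any two points are assumed to be joined by a subunit curve, and the resulting distance $d(x,y)$ is assumed to be complete. A second smooth, symmetric, non-negative, first-order bilinear form $\Gamma^Z$ is given. We write $\Gamma(f)=\Gamma(f,f)$, $\Gamma^Z(f)=\Gamma^Z(f,f)$ and $P_t=e^{tL}$. The standing hypotheses of \cite{BG} are:
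\begin{itemize}
\item[(H.1)] There are $h_k\in C_0^\infty(\M)$ with $0\le h_k\nearrow1$ and $\|\Gamma(h_k)+\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for $f\in C^\infty(\M)$.
\item[(H.3)] $P_t1=1$, and $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $[0,T]\times\M$ for $f\in C_0^\infty(\M)$ and $T>0$.
\end{itemize}
Hypothesis (H.3) belongs to the published version of \cite{BG}. Its only role here is to justify the results that we quote from \cite{BG} and \cite{BB}. Set
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

\begin{definition}[\cite{BG}]
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $0<d\le\infty$. The operator $L$ satisfies $\CD(\rho_1,\rho_2,\kappa,d)$ if, for all $f\in C^\infty(\M)$ and $\nu>0$,
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
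\]
\end{definition}

When $\rho_1>0$ the measure $\mu$ is finite \cite{BB}. We then normalize it to be a probability measure and put
\[
\lambda=\frac{\rho_1\rho_2}{\kappa+\rho_2}.
\]
With $\Ent_\mu(f)=\int f\ln f\,d\mu-\int f\,d\mu\,\ln\int f\,d\mu$, Theorem 1.3 of \cite{BB} states that $-L$ has a spectral gap at least $\lambda$ and that
\begin{equation}\label{old}
\Ent_\mu(f^2)\le\frac2\lambda\left(\int_\M\Gamma(f)\,d\mu+\frac{\rho_2}{\lambda}\int_\M\Gamma^Z(f)\,d\mu\right).
\end{equation}
Our main result, proved in Section 2, is the following.

\begin{theorem}\label{main}
Assume $\CD(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1>0$. Then
\begin{equation}\label{lsi}
\Ent_\mu(f^2)\le\frac{2(\kappa+\rho_2)}{\rho_1\rho_2}\int_\M\Gamma(f)\,d\mu,\qquad f\in C_0^\infty(\M),
\end{equation}
and $\|P_tf\|_q\le\|f\|_p$ whenever $1<p<q<\infty$ and $q-1\le e^{2\lambda t}(p-1)$. For every triple $\rho_1>0$, $\rho_2>0$, $\kappa\ge0$, the constant in \eqref{lsi} is the best possible.
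\end{theorem}

Inequalities without vertical term were previously available with weaker control of the constant. The integrability criteria of \cite[Theorem 1.4]{BB} and of F.-Y. Wang \cite[Section 3.2]{W2} yield them with an unspecified constant. For $d<\infty$, \cite[Theorem 3.8]{BB} gives a constant which exceeds $3/\lambda$ and tends to infinity with $d$. The constants which follow from the recent work of Baudoin and Yang \cite{BY2} also depend on $d$.

The proof of Theorem \ref{main} does not estimate the vertical energy. We apply Boyd's power method \cite{Bo} to the norm of $P_t:L^p\to L^q$, and we observe that each step contracts the Lipschitz constant of $\ln f$ measured with $\Gamma+\frac{\rho_2}{\lambda}\Gamma^Z$. The idea of confronting an extremal problem with a log-Lipschitz contraction comes from the work of M\"unch \cite{M} and of Caputo, M\"unch and Salez \cite{CMS} on finite Markov chains (see also \cite{SY}). In particular, the use of an arbitrary metric for this purpose appears in \cite{CMS}.

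\

Section 3 takes the dimension into account. The constant $\lambda_d$ below is the Lichnerowicz-type lower bound for the first eigenvalue under $\CD(\rho_1,\rho_2,\kappa,d)$; see \cite{BY1}.

\begin{theorem}\label{dim}
Assume $\CD(\rho_1,\rho_2,\kappa,d)$ with $\rho_1>0$, $2\le d<\infty$ and $d(1+2\kappa/\rho_2)\ge10$. Then, for $f\in C^\infty(\M)$,
\[
\Ent_\mu(f^2)\le\frac2{\lambda_d}\int_\M\Gamma(f)\,d\mu,\qquad\lambda_d=\frac{\rho_1\rho_2}{\kappa+\frac{d-1}d\rho_2}.
\]
\end{theorem}

We do not know whether the restrictions on $d$ are needed, nor whether $\lambda_d$ is optimal when $\kappa>0$.

\

In Section 4 the sign of $\rho_1$ is arbitrary. Wang \cite[Introduction]{W2} left open whether generalized curvature conditions imply intrinsic forms, that is, forms without $\Gamma^Z$, of the HWI inequality of Otto and Villani \cite{OV} and of the log-Sobolev inequality for the semigroup. We answer the first question under $\CD(\rho_1,\rho_2,\kappa,\infty)$. Denote by $\W_2$ the $L^2$-Wasserstein distance associated with $d(x,y)$, and by $\mathcal C$ the set of smooth functions $f$ such that $f$, $1/f$ are positive and bounded and $\Gamma(f)+\Gamma^Z(f)$ is bounded. Let $I(f)=\int\Gamma(f)/f\,d\mu$ and $\rho_1^-=\max(-\rho_1,0)$.

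\begin{theorem}\label{hwi}
Assume $\mu(\M)=1$ and $\CD(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1\in\R$. For $f\in\mathcal C$ with $\int f\,d\mu=1$ and for $0<s<1$,
\[
\Ent_\mu(f)\le\frac12\sqrt{\frac{1+2\kappa/\rho_2}{s(1-s)}}\;\W_2(f\mu,\mu)\sqrt{I(f)}+\frac{\rho_1^-}{2s}\,\W_2(f\mu,\mu)^2.
\]
\end{theorem}

As a consequence, the vertical term can also be removed from \cite[Theorem 1.5]{BB}; see Corollary \ref{t2}.

\

When $\kappa=0$, two statements stronger than \eqref{lsi} are true. The first is the isoperimetric inequality of Bakry and Ledoux \cite{BL}, which gives in particular $P(A)\ge\sqrt{\lambda/2\pi}$ for the perimeter of a set of measure $\frac12$. The second is the dimension-free log-Sobolev inequality for the measures $P_t(x,\cdot)$. Section 5 shows that neither extends.

\begin{theorem}\label{counter}
\
\begin{itemize}
\item[(i)] There are an operator satisfying $\CD(1,1,29,\infty)$ and a set $A$ with $\mu(A)=\frac12$ and $P(A)<\sqrt{\lambda/2\pi}$.
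\item[(ii)] Let $\rho_1\in\R$ and $\rho_2,\kappa,t>0$. There is no constant $C$ such that
\begin{equation}\label{local}
P_t(f^2)-(P_tf)^2\le C\,P_t\Gamma(f),\qquad f\in C_0^\infty(\M),
\end{equation}
holds for all operators satisfying $\CD(\rho_1,\rho_2,\kappa,\infty)$.
\end{itemize}
\end{theorem}

Baudoin and Yang \cite{BY2} proved \eqref{local}, the corresponding log-Sobolev inequality and the $L^1$ gradient bound when $d<\infty$. By (ii), their constants cannot be made independent of the dimension on the sole basis of the curvature dimension inequality. In this sense, the second question of Wang has a negative answer for $d=\infty$.

\

We end with examples. A complete Sasakian manifold of dimension $d+1$ whose Tanaka-Webster Ricci curvature is at least $\rho_1>0$ satisfies $\CD(\rho_1,d/4,1,d)$ \cite{BG}. Here $d(1+2\kappa/\rho_2)=d+8\ge10$, so Theorem \ref{dim} always applies, with $\lambda_d=d\rho_1/(d+3)$. In that particular geometry, sharper Sobolev inequalities have been derived from Jerison-Lee identities \cite{MOW}. A non-compact example is the operator $\partial_x^2-x\partial_x+x^2\Delta$ on the product of a line and an $m$-dimensional sphere of Ricci curvature $1/m$. Its log-Sobolev inequality was obtained in \cite{W2} with an unspecified constant. Theorem \ref{main} gives the constant $2(m+5)$, while the optimal one is at least $2(m-1)$; see Remark \ref{asym}.

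\section{Hypercontractivity and the sharp log-Sobolev inequality}

In this section $L$ satisfies $\CD(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1>0$, and $\mu(\M)=1$. We write
\[
\Gamma^*=\Gamma+\frac{\rho_2}\lambda\Gamma^Z,\qquad \ell(f)=\|\Gamma^*(\ln f)\|_\infty^{1/2}\quad(f\in\mathcal C).
\]

\subsection{A nonlinear iteration}

We need two results of \cite[Proposition 2.1 and Corollary 2.4]{BB}: for $f\in\mathcal C$ and $t\ge0$,
\begin{gather}
(P_tf)\,\Gamma^*(\ln P_tf)\le e^{-2\lambda t}P_t\big(f\,\Gamma^*(\ln f)\big),\label{grad}\\
\int_\M f^2d\mu-\Big(\int_\M f\,d\mu\Big)^2\le\frac1\lambda\int_\M\Gamma(f)\,d\mu.\label{poinc}
\end{gather}
Since $\mu$ is finite, the functions of $\mathcal C$ belong to the classes $\mathcal A_\varepsilon$ for which \eqref{grad} is stated there. By (H.1), they also belong to the domain of the Dirichlet form, on which \eqref{poinc} holds.

The right-hand side of \eqref{grad} is at most $e^{-2\lambda t}\ell(f)^2P_tf$. Hence $\mathcal C$ is stable under $P_t$ and under positive powers, and
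\begin{equation}\label{contr}
\ell(P_tf)\le e^{-\lambda t}\ell(f),\qquad\ell(f^r)=r\,\ell(f)\quad(r>0).
\end{equation}
Fix $t>0$ and $1<p<q<\infty$, with conjugate exponents $p'$ and $q'$. For $f\in\mathcal C$ define
\[
R(f)=\frac{\|P_tf\|_q}{\|f\|_p},\qquad Tf=\Big(P_t\big((P_tf)^{q-1}\big)\Big)^{\frac1{p-1}}\in\mathcal C.
\]

\begin{lemma}\label{iter}
For $f\in\mathcal C$ we have
\[
R(f)\le R(Tf)\qquad\text{and}\qquad\ell(Tf)\le\frac{q-1}{p-1}\,e^{-2\lambda t}\,\ell(f).
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{contr}. For the first, let $g=(P_tf)^{q-1}$ and $h=Tf=(P_tg)^{p'-1}$. The symmetry of $P_t$ and H\"older's inequality give
\begin{align*}
\|g\|_{q'}\|P_tf\|_q&=\int_\M g\,P_tf\,d\mu=\int_\M f\,P_tg\,d\mu\le\|f\|_p\|P_tg\|_{p'},\\
\|h\|_p\|P_tg\|_{p'}&=\int_\M h\,P_tg\,d\mu=\int_\M g\,P_th\,d\mu\le\|g\|_{q'}\|P_th\|_q.
\end{align*}
Therefore $R(f)\le\|P_tg\|_{p'}/\|g\|_{q'}\le R(h)$.
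\end{proof}

The next lemma uses the classical doubling argument for moments, as in \cite{AS}.

\begin{lemma}\label{flat}
If $f_n\in\mathcal C$ and $\ell(f_n)\to0$, then $\limsup_nR(f_n)\le1$.
\end{lemma}

\begin{proof}
For $r>0$ we have $\Gamma(f^{r/2})\le\frac{r^2}4\ell(f)^2f^r$. Applying \eqref{poinc} to $f_n^{r/2}$, we obtain
\[
\Big(1-\frac{r^2\ell(f_n)^2}{4\lambda}\Big)\int_\M f_n^r\,d\mu\le\Big(\int_\M f_n^{r/2}d\mu\Big)^2.
\]
Thus $\|f_n\|_r\le(1+o(1))\|f_n\|_{r/2}$. Use this for $r=2p,4p,\dots,2^jp$, where $2^jp\ge q$. It follows that $\|P_tf_n\|_q\le\|f_n\|_q\le(1+o(1))\|f_n\|_p$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
Suppose first that $q-1<e^{2\lambda t}(p-1)$, and let $f\in\mathcal C$. By Lemma \ref{iter}, the sequence $R(T^nf)$ is non-decreasing and $\ell(T^nf)\to0$. Lemma \ref{flat} then gives $R(f)\le1$.

The class $\mathcal C$ contains $\varepsilon+g$ for all $\varepsilon>0$ and all non-negative $g\in C_0^\infty(\M)$, so it is dense in the positive cone of $L^p$. Since $|P_tf|\le P_t|f|$, we get $\|P_tf\|_q\le\|f\|_p$ for every $f\in L^p$. The case $q-1=e^{2\lambda t}(p-1)$ follows by letting $q$ increase to that value. By the theorem of Gross \cite{G}, this family of bounds is equivalent to $\Ent_\mu(f^2)\le\frac2\lambda\int\Gamma(f)\,d\mu$, which is \eqref{lsi}.
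\end{proof}

\subsection{Optimality of the constant}

Given $\rho_1,\rho_2>0$ and $\kappa\ge0$, take $\M=\R$, $Lf=f''-\lambda xf'$ and $\Gamma^Z=c\,\Gamma$ with $c=\lambda\kappa/\rho_2^2$. The standing hypotheses clearly hold, and $\Gamma_2\ge\lambda\Gamma$. For every $\nu>0$,
\[
\Gamma_2+\nu\Gamma_2^Z+\frac\kappa\nu\Gamma\ge\Big(\lambda+\nu c\lambda+\frac\kappa\nu\Big)\Gamma\ge\Big(\lambda+\frac{2\lambda\kappa}{\rho_2}\Big)\Gamma=\rho_1\Gamma+\rho_2\Gamma^Z,
\]
because $\rho_1=\lambda+\lambda\kappa/\rho_2$. So $\CD(\rho_1,\rho_2,\kappa,\infty)$ holds. The measure $\mu$ is Gaussian with variance $1/\lambda$, and its optimal log-Sobolev constant is $2/\lambda$. This completes the proof of Theorem \ref{main}.

\begin{remark}
In this example the spectral gap is $\lambda$, so \eqref{poinc} is optimal as well. In particular, the Poincar\'e constant $1/\rho_1$ stated in Section 3.4 of the arXiv version of \cite{W2} cannot hold when $\kappa>0$.
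\end{remark}

\section{The log-Sobolev constant in finite dimension}

We now assume the hypotheses of Theorem \ref{dim} and write $k=\kappa/\rho_2$, so that $\lambda_d=\rho_1/(1-\frac1d+k)$. By the Bonnet-Myers theorem of \cite{BG}, $\M$ is compact. We follow the variational method of Rothaus \cite{R1,R2}. The new point is that the parameter $\nu$ has to depend on the value of the extremal function.

\subsection{Extremal functions}

\begin{lemma}\label{extremal}
Let $\rho>0$. If the inequality $\Ent_\mu(f^2)\le\frac2\rho\int\Gamma(f)\,d\mu$ fails for some smooth $f$, then there is a non-constant $u\in C^\infty(\M)$ such that
\begin{equation}\label{EL}
Lu=-\tfrac12\Gamma(u)-\rho u.
\end{equation}
\end{lemma}

\begin{proof}
We use standard consequences of subellipticity on a compact manifold (see \cite{JS}). The domain of the Dirichlet form embeds compactly in $L^r$ for some $r>2$. There is $D$ such that $\|P_t\|_{1\to\infty}\le Ct^{-D/2}$ for $t\le1$. There is $\eta>0$ such that, for $s\ge0$, the conditions $g,Lg\in H^s$ imply $g\in H^{s+\eta}$.

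Consider $J(g)=\frac2\rho\int\Gamma(g)\,d\mu-\int g^2\ln g^2d\mu$ on the unit sphere of $L^2$. By Jensen's inequality, $\int g^2\ln g^2d\mu\le\frac{2r}{r-2}\ln\|g\|_r$, so $J$ is coercive. By compactness it has a minimizer $g\ge0$. Since $J(g)<0$, this minimizer is not constant. After multiplying $g$ by a positive constant, its Euler-Lagrange equation becomes $Lg=-\rho g\ln g$.

Write $g=(1-L)^{-1}(g+\rho g\ln g)$. The operator $(1-L)^{-1}$ maps $L^p$ to $L^q$ when $0\le\frac1p-\frac1q<\frac2D$, and $|g\ln g|\le C_\varepsilon(1+g^{1+\varepsilon})$ for every $\varepsilon>0$. After finitely many steps we find that $g$ is bounded, and then that it is continuous.

For $0<\delta<1$ we have $-g\ln g\le\delta+g\ln(1/\delta)$. Hence $\partial_tP_tg\le\rho\delta+\rho\ln(1/\delta)P_tg$, which integrates to $\delta^{\rho t}P_tg\le g+\rho\delta t$. Take $t=1/(2\rho)$. As $\min P_tg>0$, a small $\delta$ gives $\min g>0$.

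The function $x\ln x$ is now smooth on the range of $g$, so $g\in H^s$ implies $g\ln g\in H^s$, and thus $g\in H^{s+\eta}$. Therefore $g$ is smooth, and $u=2\ln g$ solves \eqref{EL}.
\end{proof}

\subsection{A rigidity result}

Put
\[
B=\frac3{2(d+2)},\qquad b=\frac3{2(d+2+2dk)}.
\]
Our assumptions give $0<b\le B<\frac12$ and $b\le\frac18$. Moreover $(1+\frac2d)(B-b)=2bk$. Define three functions of a real variable $u$ by
\[
\begin{array}{llll}
w=1+2bu,& p=b,& q=b+b/w,&\text{if }u\ge0,\\[2pt]
w=(1-2bu)^{-1},\quad& p=B-(B-b)w,\quad& q=B-(B-2b)w,\quad&\text{if }u\le0.
\end{array}
\]
Then $w$ is positive and $C^1$, the functions $p,q$ are Lipschitz, and $w'=2(q-p)w$.

\begin{lemma}\label{weights}
For $u\ne0$,
\begin{gather}
k(w-1)+\big(1+\tfrac2d\big)(p-B)u=0,\qquad1+qu\le w,\label{alg}\\
S_1:=q'+q\big(\tfrac12-q\big)\ge0,\notag\\
S_2:=p'+p\big(\tfrac12-p\big)-(q-p)^2+\tfrac1d\big(\tfrac12-q\big)^2\ge0.\notag
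\end{gather}
\end{lemma}

\begin{proof}
Let $u>0$. Then $b\le q\le2b$, and \eqref{alg} is immediate. Also $S_1\ge-2b^2+b(\frac12-2b)\ge0$ and $S_2\ge\frac b2-2b^2\ge0$.

Let $u<0$, so that $0<w<1$, $w-1=2buw$ and $w'=2bw^2$. Since $p-B=-(B-b)w$ and $q=B(1-w)+2bw\ge2bw$, we get \eqref{alg}. Next,
\begin{align*}
S_1&=q\big(\tfrac12-q\big)-2b(B-2b)w^2,\\
S_2&=p\big(\tfrac12-p\big)+\tfrac1d\big(\tfrac12-q\big)^2-b(2B-b)w^2
\end{align*}
are polynomials of degree at most two in $w$, and both are non-negative at $w=0$.

If $B<2b$, both terms of $S_1$ are non-negative. If $B\ge2b$, then $S_1$ is concave in $w$ and equals $2b(\frac12-B)\ge0$ at $w=1$.

The coefficient of $w^2$ in $S_2$ is $-B^2+(B-2b)^2/d\le0$, so $S_2$ is concave too. Since $(\frac12-2b)^2\ge\frac1{16}\ge\frac b2$, its value at $w=1$ is
\[
b\big(\tfrac12-2B\big)+\tfrac1d\big(\tfrac12-2b\big)^2\ge b\Big(\frac12-\frac3{d+2}+\frac1{2d}\Big)=\frac{b(d-1)(d-2)}{2d(d+2)}\ge0.\qedhere
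\]
\end{proof}

\begin{proposition}\label{rigid}
If $0<\rho<\lambda_d$, every smooth solution of \eqref{EL} is constant.
\end{proposition}

\begin{proof}
Write $G=\Gamma(u)$, $Z=\Gamma^Z(u)$ and $d\sigma=e^ud\mu$. The functions $w,p,q,S_1,S_2$ are evaluated at $u$. From \eqref{EL} and (H.2),
\[
\Gamma_2(u)=\tfrac12\big(LG+\Gamma(u,G)\big)+\rho G,\qquad\Gamma_2^Z(u)=\tfrac12\big(LZ+\Gamma(u,Z)\big)+\rho Z.
\]
For a smooth function $\varphi$ on $\R$, the chain rule and (H.2) give
\[
\Gamma_2^Z(\varphi(u))=\varphi'^2\,\Gamma_2^Z(u)+\varphi'\varphi''\,\Gamma(u,Z)+\varphi''^2\,GZ,
\]
and the same formula holds for $\Gamma_2$ with $G$ in place of $Z$. At each point, apply the curvature dimension inequality to $\varphi(u)$, choosing $\varphi'=1$ and $\varphi''=q$ at that point, with $\nu=\rho_2/(\rho w)$. After multiplication by $w$ we obtain
\begin{multline}\label{pt}
w\big(\Gamma_2(u)+q\Gamma(u,G)+q^2G^2\big)+\frac{\rho_2}\rho\big(\Gamma_2^Z(u)+q\Gamma(u,Z)+q^2GZ\big)\\
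\ge\frac wd(Lu+qG)^2+(\rho_1-\rho kw)wG+\rho_2wZ.
\end{multline}

For $F$ smooth and $\psi$ locally Lipschitz, integration by parts and \eqref{EL} yield
\begin{align}
\int\psi(u)\big(LF+\Gamma(u,F)\big)d\sigma&=-\int\psi'(u)\Gamma(u,F)\,d\sigma,\label{ibp1}\\
\int\psi(u)\Gamma(u,F)\,d\sigma&=\int F\Big(\rho u\psi(u)-\big(\tfrac12\psi(u)+\psi'(u)\big)G\Big)d\sigma.\label{ibp2}
\end{align}
The corner of $p$ and $q$ is harmless, because $G=0$ almost everywhere on $\{u=0\}$. Take $F=Z$, with $\psi=1$ in \eqref{ibp1} and $\psi=q$ in \eqref{ibp2}. This gives
\[
\int\big(\Gamma_2^Z(u)+q\Gamma(u,Z)+q^2GZ\big)d\sigma=\int Z\big(\rho(1+qu)-S_1G\big)d\sigma.
\]
Take $F=G$, with $\psi=w$ in \eqref{ibp1} and $\psi=wq-\frac12w'=wp$ in \eqref{ibp2}. This gives
\begin{multline*}
\int w\big(\Gamma_2(u)+q\Gamma(u,G)+q^2G^2\big)d\sigma\\
=\int wG\Big(\rho(1+pu)-\big(p'+p(\tfrac12-p)-(q-p)^2\big)G\Big)d\sigma.
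\end{multline*}
Finally, expand $(Lu+qG)^2=((\frac12-q)G+\rho u)^2$, and compute $\rho\int u^2w\,d\sigma$ from \eqref{ibp2} with $F=1$ and $\psi=uw$. This gives
\[
\int w(Lu+qG)^2d\sigma=\int wG\Big(\big(\tfrac12-q\big)^2G+\rho+\rho\big(\tfrac32-2p\big)u\Big)d\sigma.
\]
We integrate \eqref{pt} against $\sigma$ and insert these three identities. Using the equality in \eqref{alg}, we are left with
\[
\Big(\rho_1-\rho\big(1-\tfrac1d+k\big)\Big)\int wG\,d\sigma\le-\int\Big(S_2wG^2+\frac{\rho_2}\rho S_1GZ+\rho_2(w-1-qu)Z\Big)d\sigma.
\]
The right-hand side is non-positive by Lemma \ref{weights}, and the factor on the left is positive. Hence $\Gamma(u)=0$. Since points are joined by subunit curves, $u$ is constant.
\end{proof}

Lemma \ref{extremal} and Proposition \ref{rigid} give the log-Sobolev inequality with constant $2/\rho$ for every $\rho<\lambda_d$. Theorem \ref{dim} follows by letting $\rho\to\lambda_d$.

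\section{HWI and transportation cost inequalities}

Here $\mu(\M)=1$, and $L$ satisfies $\CD(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1\in\R$. We set $\Lambda=1+2\kappa/\rho_2$. The curvature enters only through the following Harnack inequality \cite[Proposition 3.4]{BB}, whose Riemannian version is due to Wang \cite{W1}. For bounded $g\ge0$, $\alpha>1$, $t>0$ and $x,y\in\M$,
\begin{equation}\label{harnack}
(P_tg)^\alpha(x)\le P_t(g^\alpha)(y)\exp\left(\frac\alpha{\alpha-1}\,\frac{\Lambda+2\rho_1^-t}{4t}\,d(x,y)^2\right).
\end{equation}
The argument of \cite{BB}, modelled on \cite{BGL}, estimates $I(P_tf)$, and this is where $\Gamma^Z$ appears. We replace that step by an inequality of Donsker and Varadhan \cite{DV}, which requires no curvature.

\begin{lemma}\label{dv}
For $f,g\in\mathcal C$ and $t>0$,
\[
\int_\M f\ln g\,d\mu\le\int_\M f\ln P_tg\,d\mu+\frac t4I(f).
\]
\end{lemma}

\begin{proof}
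For $r>0$, the function $P_rg$ is in the domain of $L$ and $f/P_rg$ is in the domain of the Dirichlet form. With $v=\ln P_rg$,
\[
-\frac d{dr}\int_\M f\ln P_rg\,d\mu=\int_\M\Gamma\Big(\frac f{P_rg},P_rg\Big)d\mu=\int_\M\big(\Gamma(f,v)-f\Gamma(v)\big)d\mu\le\frac14I(f).
\]
It remains to integrate over $0<r<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hwi}]
Let $\W=\W_2(f\mu,\mu)$, which we may assume finite. Put $\alpha=1/(1-s)$ and $g=f^{1/\alpha}$. Take logarithms in \eqref{harnack}, integrate against a coupling of $f\mu$ (in $x$) and $\mu$ (in $y$), and minimize over couplings. Since $\int\ln P_tf\,d\mu\le0$ by Jensen's inequality, we get
\[
\alpha\int_\M f\ln P_tg\,d\mu\le\frac{\Lambda+2\rho_1^-t}{4st}\,\W^2.
\]
As $\Ent_\mu(f)=\alpha\int f\ln g\,d\mu$, Lemma \ref{dv} gives
\[
\Ent_\mu(f)\le\frac{t\,I(f)}{4(1-s)}+\frac{\Lambda\W^2}{4st}+\frac{\rho_1^-}{2s}\W^2.
\]
The theorem follows by minimizing over $t>0$.
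\end{proof}

For $\kappa=\rho_1=0$ and $s=\frac12$, this is exactly the inequality $\Ent_\mu(f)\le\W_2\sqrt{I(f)}$ of \cite{OV}.

\begin{corollary}\label{t2}
Suppose that $\W_2(f\mu,\mu)^2\le c\,\Ent_\mu(f)$ for all probability densities $f$, and that $\theta=c\rho_1^-/2<1$. Then
\[
\Ent_\mu(g^2)\le4c\Big(1+\frac{2\kappa}{\rho_2}\Big)\frac{1+\theta}{(1-\theta)^3}\int_\M\Gamma(g)\,d\mu,\qquad g\in C_0^\infty(\M).
\]
\end{corollary}

\begin{proof}
For a probability density $f\in\mathcal C$ and $\theta<s<1$, Theorem \ref{hwi} gives
\[
\Big(1-\frac\theta s\Big)\Ent_\mu(f)\le\frac12\left(\frac{c\Lambda\,\Ent_\mu(f)\,I(f)}{s(1-s)}\right)^{1/2}.
\]
With $s=(1+\theta)/2$, this implies $\Ent_\mu(f)\le c\Lambda(1+\theta)(1-\theta)^{-3}I(f)$. Apply it to $f$ proportional to $g^2+\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Isoperimetric and heat kernel inequalities}

Both parts of Theorem \ref{counter} are proved on $\M=\R\times\mathbb S$. Here $\mathbb S\subset\R^{m+1}$ is a round sphere centered at $0$, of dimension $m\ge2$ and radius $R$, so that its Ricci curvature is $K=(m-1)/R^2$. Points are written $(x,y)$, and $\nabla$, $\Delta$ act on $y$. Given $\eta,\beta>0$ and smooth functions $a(x)\ge0$ and $V(x,y)$, let
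\[
Lf=\eta f_{xx}-(\beta x+\eta V_x)f_x+a\,(\Delta f-\nabla V\cdot\nabla f).
\]
This operator is symmetric for $d\mu\propto e^{-\beta x^2/2\eta-V}dx\,dy$, and $\Gamma(f)=\eta f_x^2+a|\nabla f|^2$. Put $\Gamma^0(f)=|\nabla f|^2$. Then
\[
\Gamma(f,\Gamma^0(f))=2\eta f_x\nabla f\cdot\nabla f_x+2a\nabla^2f(\nabla f,\nabla f)=\Gamma^0(f,\Gamma(f)).
\]
So (H.2) holds for $\Gamma^Z=\Gamma^0$ and for $\Gamma^Z=\Gamma+\Gamma^0$. In both cases (H.1) holds with cutoff functions of $x$. The distance is complete because $|\dot x|\le\sqrt\eta$ along subunit curves. Bochner's formula on $\mathbb S$ and the commutation of $L$ with $\partial_x$ give
\begin{align}
\Gamma_2^0(f)&=\eta|\nabla f_x|^2+a\big(|\nabla^2f|^2+K|\nabla f|^2+\nabla^2V(\nabla f,\nabla f)\big)+\eta f_x\nabla V_x\cdot\nabla f,\label{b0}\\
\Gamma_2(f)&=a\Gamma_2^0(f)+\eta^2f_{xx}^2+\eta a|\nabla f_x|^2+\eta(\beta+\eta V_{xx})f_x^2+\tfrac12(La)|\nabla f|^2\label{b1}\\
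&\quad+2\eta a'\nabla f\cdot\nabla f_x+\eta f_x\big(\nabla(aV)_x\cdot\nabla f-a'\Delta f\big).\notag
\end{align}

\subsection{Failure of the sharp Gaussian isoperimetric inequality}

The perimeter $P(A)$ is the horizontal total variation of $\mathbf 1_A$, as in \cite[Section 5]{BB}. We only use that $P(A)\le\liminf\int\sqrt{\Gamma(f_n)}\,d\mu$ when smooth functions $f_n$ tend to $\mathbf 1_A$ in $L^1$.

Take $\eta=\beta=1$, $V=0$, $a=x^2$ and $\Gamma^Z=\Gamma^0$. The operator $L=\partial_x^2-x\partial_x+x^2\Delta$ satisfies H\"ormander's condition. It is a case of Example A in \cite{W2}, where the bound \eqref{grushin} below also appears.

To check (H.3), write $P_tf(x,y)=\mathbb E\,[(e^{\tau_t\Delta}f(X_t,\cdot))(y)]$, where $X$ is the Ornstein-Uhlenbeck process started at $x$ and $\tau_t=\int_0^tX_s^2ds$. If $f$ is supported in $\{|x|\le r\}$, then
\begin{align*}
|\nabla P_tf|&\le\|\nabla f\|_\infty\,\mathbb P(|X_t|\le r),\\
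|\partial_xP_tf|&\le\|f_x\|_\infty+2\|\Delta f\|_\infty\,\mathbb E\Big[\mathbf 1_{|X_t|\le r}\int_0^t|X_s|\,ds\Big].
\end{align*}
This suffices, since $\mathbb P(|X_t|\le r)$ has Gaussian decay in $x$, uniformly for $t\le T$.

We have $\frac12La=1-x^2$ and $|\nabla^2f|^2\ge(\Delta f)^2/m$. Moreover,
\[
\nu|\nabla f_x|^2+4x\nabla f\cdot\nabla f_x\ge-\frac4\nu x^2|\nabla f|^2,\qquad\frac\nu mx^2(\Delta f)^2-2xf_x\Delta f\ge-\frac m\nu f_x^2.
\]
Hence \eqref{b0} and \eqref{b1} give
\begin{equation}\label{grushin}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\Big(1-\frac m\nu\Big)f_x^2+\Big(K\nu-1-\frac4\nu\Big)x^2|\nabla f|^2+|\nabla f|^2.
\end{equation}
Since $K\nu+(K\nu)^{-1}\ge2$, the operator satisfies $\CD(1,1,4+1/K,\infty)$ as soon as $4+1/K\ge m$. In that case $\lambda=K/(1+5K)$.

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Choose $m=3$ and $K=1/25$, so that $\kappa=29$, $\lambda=1/30$ and $R=\sqrt{50}$. Let $A=\{y_1>0\}$, which has measure $\frac12$. For a function of $y$ alone, $\sqrt{\Gamma(f)}=|x||\nabla f|$. The Gaussian mean of $|x|$ is $\sqrt{2/\pi}$, and the area of the equator divided by the volume of $\mathbb S$ is $2/(\pi R)$. Therefore
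\[
P(A)^2\le\frac2\pi\cdot\frac4{50\pi^2}=\frac4{25\pi^3}<\frac1{60\pi}=\frac\lambda{2\pi},
\]
where the strict inequality amounts to $\pi^2>9.6$.
\end{proof}

\begin{remark}\label{asym}
For general $m$ and $K=1/m$, we get $\lambda=1/(m+5)$. The test function $y_1$ shows that the spectral gap is at most $m/R^2=1/(m-1)$. So Theorem \ref{main} is asymptotically sharp for these non-elliptic operators, whereas $\limsup_{m\to\infty}P(A)/\sqrt{\lambda/2\pi}\le\sqrt{2/\pi}$.

In the positive direction, Theorem \ref{main} and \cite[Theorem 5.2]{BB} imply that, under $\CD(\rho_1,\rho_2,\kappa,\infty)$ with $\rho_1>0$,
\[
P(A)\ge c\sqrt\lambda\,\mu(A)\sqrt{\ln(1/\mu(A))}\qquad\text{for }0<\mu(A)\le\tfrac12,
\]
with $c>0$ depending only on $\kappa/\rho_2$. We do not know whether $c$ can be taken universal.
\end{remark}

\subsection{Failure of the dimension-free inequalities for the heat kernel}

In the next example $x$ acts as a clock. The diffusion coefficient of $y$ becomes very small just before time $t$. The curvature dimension inequality survives because the confinement of $y$ grows at the same time.

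\begin{proof}[Proof of Theorem \ref{counter}(ii)]
\emph{Construction.} Let $\beta=2+|\rho_1|+\rho_2$. Fix $N\ge18$ such that $\sqrt{2\kappa N}\ge2+3|\rho_1|+4\rho_2$, and put $\gamma=2(N+1)$. For $0<\varepsilon<1$, choose a smooth function $h:\R\to[\varepsilon/2,3]$, constant near $\pm\infty$, with
\[
0\le h'\le\gamma,\qquad h(r)=\varepsilon+\gamma r\quad\text{for }0\le r\le1/\gamma.
\]
Let $a(x)=h(\beta^{-1}\ln x)$ for $x>0$, and extend $a$ by a constant to $x\le0$. Then $a'$ has compact support and $\beta xa'\le\gamma$. Choose $R$ so that $K=4N/\varepsilon^2$, and set
\[
V(x,y)=-\frac12\Big(K-\frac N{a(x)^2}\Big)y_1^2,\qquad\Gamma^Z=\Gamma+\Gamma^0.
\]
We have $\nabla^2(y_1^2/2)=dy_1\otimes dy_1-(y_1/R)^2g_{\mathbb S}\le g_{\mathbb S}$ and $K\ge N/a^2$. Hence
\[
Kg_{\mathbb S}+\nabla^2V\ge\frac N{a^2}\,g_{\mathbb S}.
\]

\emph{The curvature dimension inequality.} Fix $\varepsilon$ and $m$, and write $X=\eta f_x^2$ and $Y=|\nabla f|^2$. The functions $a$, $1/a$, $V$ and their derivatives are bounded, and $\frac12La=-\frac12\beta xa'+O(\eta)\ge-(N+1)+O(\eta)$. In \eqref{b1}, we absorb $2\eta a'\nabla f\cdot\nabla f_x$ by $\eta a|\nabla f_x|^2$, and $\eta a'f_x\Delta f$ by the term $a^2|\nabla^2f|^2$ coming from $a\Gamma_2^0$. For $\eta\le1$ this gives
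\[
\Gamma_2^0(f)\ge\frac NaY-C_0\sqrt\eta\,(X+Y),\qquad\Gamma_2(f)\ge\beta X-Y-C_0\sqrt\eta\,(X+Y),
\]
with $C_0$ independent of $\eta$. Take $\eta=\eta_m\le1/m$ so small that $C_0\sqrt\eta\le1$. Since $a\le3$ and $N\ge18$,
\[
\Gamma_2(f)\ge(\beta-1)X-2Y,\qquad\Gamma_2^Z(f)\ge(\beta-2)X+\Big(\frac Na-3\Big)Y\ge\frac N{2a}Y.
\]
Consequently, for every $\nu>0$,
\begin{align*}
\Gamma_2(f)+\nu\Gamma_2^Z(f)+\frac\kappa\nu\Gamma(f)&\ge(\beta-1)X+\Big(\frac{\nu N}{2a}+\frac{\kappa a}\nu-2\Big)Y\\
&\ge(\beta-1)X+\big(\sqrt{2\kappa N}-2\big)Y\ge\rho_1\Gamma(f)+\rho_2\Gamma^Z(f).
\end{align*}
Thus $\CD(\rho_1,\rho_2,\kappa,\infty)$ holds. Hypothesis (H.3) is classical here. Indeed, $L$ is a weighted Laplacian on a complete Riemannian manifold, its Bakry-\'Emery curvature is bounded below, and $\Gamma^Z$ is dominated by a multiple of $\Gamma$.

\emph{The variance.} Suppose that \eqref{local} holds for all these operators with the same constant $C$. By (H.1) it extends to $f=y_1$, for which $\Gamma(f)\le a(x)$. Start the diffusion at a point with $x=e^{\beta t}$ and $y_1=0$. By symmetry, $P_tf=0$ at that point.

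On $\mathbb S$ we have $|\nabla y_1|^2=1-y_1^2/R^2$ and $\Delta y_1=-my_1/R^2$. So the pair $(x,z)=(x,y_1)$ is itself a diffusion, with generator
\[
\eta\partial_x^2-(\beta x+\eta V_x)\partial_x+a\Big(1-\frac{z^2}{R^2}\Big)\Big(\partial_z^2+\Big(K-\frac N{a^2}\Big)z\partial_z\Big)-\frac{am}{R^2}z\partial_z.
\]
Let $m\to\infty$ with $\varepsilon$ fixed. Then $R\to\infty$, $m/R^2\to K$ and $\eta\to0$. The coefficients converge locally uniformly to those of
\[
-\beta x\partial_x+a(x)\partial_z^2-\frac N{a(x)}z\partial_z,
\]
whose martingale problem is well posed. The processes therefore converge in law \cite[Section 11.1]{SV}.

For the limit process, $a(x_s)=h(t-s)$, and $z_t$ is a centered Gaussian variable with variance
\[
2\int_0^th(r)\exp\Big(-2N\int_0^r\frac{dv}{h(v)}\Big)dr\ge2\,\varepsilon^{\frac N{N+1}}\int_0^{\min(t,1/\gamma)}(\gamma r)^{\frac1{N+1}}dr=:c\,\varepsilon^{\frac N{N+1}}.
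\]
We used that the exponential equals $(\varepsilon/h(r))^{N/(N+1)}$ for $r\le1/\gamma$. The constant $c>0$ does not depend on $\varepsilon$. By Fatou's lemma, $\liminf_mP_t(f^2)\ge c\,\varepsilon^{N/(N+1)}$ at the starting point, whereas $\limsup_mP_t\Gamma(f)\le h(0)=\varepsilon$. Hence $C\ge c\,\varepsilon^{-1/(N+1)}$, which is impossible for small $\varepsilon$.
\end{proof}

Inequality \eqref{local} is implied by the log-Sobolev inequality for $P_t(x,\cdot)$. It is also implied by the gradient bounds $\Gamma(P_sf)\le CP_s\Gamma(f)$ for $s\le t$. So, when $\kappa>0$, neither of these can hold with a constant depending only on $t,\rho_1,\rho_2,\kappa$.

\end{document}
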